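\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
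\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Robin eigenvalues on sharp infinite cones:\\ uniform asymptotics and Borel summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$, let $\omega\subset\R^n$ be a bounded Lipschitz domain, and let $Q_\eps$ be the Laplacian on the cone $\{(x_1,x'):x_1>0,\ x'\in\eps x_1\omega\}$ with the boundary condition $\partial_\nu u=u$. Pankrashkin and Vogel showed that, for fixed $j$ and $\eps\to0^+$, the $j$th eigenvalue of $Q_\eps$ is
\[
-\frac{N_\omega^2}{(2j+n-2)^2\eps^2}+O\Big(\frac1\eps\Big),\qquad N_\omega=\frac{|\partial\omega|}{|\omega|}.
\]
We prove that the remainder lies between two negative constants independent of both $\eps$ and $j$, and we compute it up to $o(1)$ uniformly over all min-max values. For fixed $j$ we obtain a complete expansion in powers of $\eps^2$ and show that the eigenvalue is equal to its Borel sum. In contrast to planar sectors, the expansion can diverge: for round cones it converges if and only if $j=1$.
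\end{abstract}

\section{Introduction}

Fix $n\ge2$ and a bounded connected open set $\omega\subset\R^n$ with Lipschitz boundary. We write $|\omega|$ for its volume and $|\partial\omega|$ for its surface area. With $\eps>0$ we associate the cone
\[
\Omega_\eps:=\big\{(x_1,x')\in(0,\infty)\times\R^n:\ x'\in\eps x_1\omega\big\}
\]
and the Robin Laplacian $Q_\eps$ in $L^2(\Omega_\eps)$, whose quadratic form is
\[
q_\eps(u)=\int_{\Omega_\eps}|\nabla u|^2\dd x-\int_{\partial\Omega_\eps}u^2\dd\sigma,\qquad u\in H^1(\Omega_\eps).
\]
This form is closed and bounded from below \cite[App.~B]{PV}. A coefficient $\alpha>0$ in front of the boundary integral would only multiply the spectrum by $\alpha^2$. We study the min-max values $\Lambda_j(Q_\eps)$, $j\in\N=\{1,2,\dots\}$, as $\eps\to0^+$. They are the eigenvalues $E_j(Q_\eps)$ below the essential spectrum, followed, if there are only finitely many of these, by the bottom of the essential spectrum.

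Operators of this kind govern the strong coupling limit of Robin eigenvalues in domains with corners \cite{LP,BP}. For smooth cross-sections, the existence and the accumulation of their eigenvalues were examined in \cite{P16,BPP}. If $\omega$ is the unit ball centered at $0$, the ground state is an exponential function of $x_1$, and
\begin{equation}\label{ball}
E_1(Q_\eps)=-1-\eps^{-2},
\end{equation}
see \cite{LP} and \cite[Sec.~1]{PV}. For planar sectors of half-angle $\theta$, which correspond to $n=1$, Khalile and Pankrashkin \cite{KP} obtained complete expansions in $\theta^2$. The planar problem is in fact solvable: its discrete eigenvalues are $-1/\sin^2((2j-1)\theta)$ with $(2j-1)\theta<\pi/2$, see \cite{U,KMZ} and the account in \cite[Sec.~2.1]{P26}. In particular, all these expansions converge.

For $n\ge2$, Pankrashkin and Vogel \cite[Thm.~1.1]{PV} proved that the remainder $R_j(\eps)$ defined by
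\[
\Lambda_j(Q_\eps)=-\frac{N_\omega^2}{m_j^2\,\eps^2}-R_j(\eps),\qquad N_\omega:=\frac{|\partial\omega|}{|\omega|},\quad m_j:=2j+n-2,
\]
is $O(1/\eps)$ for each fixed $j$, and they suggested that this order might not be optimal. The later papers \cite{V,PSV} deal with peaks, and we are not aware of a better estimate for cones.

We determine $R_j(\eps)$ for all $j$ at once. Let $\nu$ be the outer unit normal and $\dd\tau$ the surface measure on $\partial\omega$, put $p(t):=t\cdot\nu(t)$, and let $\chi\in H^1(\omega)$ be a weak solution of $\Delta\chi=N_\omega$ with $\partial_\nu\chi=1$. Set
\[
T_\omega:=\frac1{|\omega|}\int_\omega|\nabla\chi|^2\dd t>0,\qquad
S_\omega:=\frac1{|\partial\omega|}\int_{\partial\omega}\big(p^2-n|t|^2\big)\dd\tau+\frac{n+1}{|\omega|}\int_\omega|t|^2\dd t.
\]
Let $B_\rho$ be the Laplacian on $\omega$ with the boundary condition $\partial_\nu f=\rho f$, and put $U_k(\rho):=E_k(B_\rho)/\rho^2$ and $E_*:=\liminf_{\rho\to\infty}U_1(\rho)$. For $E<0$ and $x>0$ define
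\begin{gather*}
\cN(E):=\frac2\pi\sum_{k\ge1}\int_0^\infty\big(E-U_k(\rho)\big)_+^{1/2}\dd\rho\in[0,\infty],\\
\cE(x):=\inf\{E<0:\cN(E)\ge x\},\qquad \Phi_\omega(x):=-\cE(x)-N_\omega^2/x^2.
\end{gather*}

\begin{theorem}\label{thm1}
There are $c,C,\eps_0>0$, depending only on $\omega$, with the following properties.
\begin{itemize}
\item[(a)] One has $c\le R_j(\eps)\le C$ for all $j\in\N$ and $\eps\in(0,\eps_0)$.
\item[(b)] For all $j\in\N$ and $\eps\in(0,\eps_0)$,
\[
\Big|R_j(\eps)-T_\omega-\frac{N_\omega^2S_\omega}{m_j^2}\Big|\le Cj^2\eps^2.
\]
\item[(c)] The function $\Phi_\omega$ extends to a positive continuous function on $[0,\infty]$, with $\Phi_\omega(0)=T_\omega$ and $\Phi_\omega(\infty)=-E_*$, and
\[
\lim_{\eps\to0^+}\ \sup_{j\in\N}\Big|R_j(\eps)-\Phi_\omega(m_j\eps)-\frac{N_\omega^2S_\omega}{m_j^2}\Big|=0.
\]
\end{itemize}
\end{theorem}

Thus $O(1)$ is the exact order of the remainder for every cross-section and every index. Sending $j\to\infty$ shows that $\inf\spec_{\mathrm{ess}}Q_\eps\to E_*$ as $\eps\to0^+$, although $U_1$ itself need not have a limit at infinity \cite{DP}. It follows that $\Lambda_j(Q_\eps)=E_j(Q_\eps)$ whenever $j\eps$ is small enough. For the unit ball, part (b) reads
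\[
\Lambda_j(Q_\eps)=-\frac{n^2}{m_j^2\eps^2}-\frac n{n+2}-\frac{2n^2}{(n+2)m_j^2}+O(j^2\eps^2).
\]

For fixed $j$ the remainder can be removed altogether.

\begin{theorem}\label{thm2}
Let $j\in\N$. There are $K,\eps_j>0$ and real numbers $c_k$, with
\[
c_0=-N_\omega^2/m_j^2,\qquad c_1=-T_\omega-N_\omega^2S_\omega/m_j^2<0,
\]
such that for all $M\in\N$ and $\eps\in(0,\eps_j)$,
\begin{equation}\label{gevrey}
\Big|\eps^2E_j(Q_\eps)-\sum_{k=0}^{M-1}c_k\eps^{2k}\Big|\le K^M(2M)!\,\eps^{2M}.
\end{equation}
The series $\mathcal B_j(s):=\sum_{k\ge0}c_ks^{2k}/(2k)!$ converges near $0$ and continues analytically along $[0,\infty)$ with at most exponential growth, and
\[
E_j(Q_\eps)=\frac1{\eps^3}\int_0^\infty e^{-s/\eps}\,\mathcal B_j(s)\dd s\quad\text{for all }\eps\in(0,\eps_j).
\]
\end{theorem}

The planar case and \eqref{ball} might suggest that $\sum c_k\eps^{2k}$ always converges. This is false, and the factorial in \eqref{gevrey} cannot be improved in general.

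\begin{theorem}\label{thm3}
One has $\limsup_{k\to\infty}\big(|c_k|/(2k)!\big)^{1/k}>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\omega$ is a ball centered at $0$, and $j\ge2$;
\item[(b)] $\omega=(-a,a)\times\omega'$ with a bounded Lipschitz domain $\omega'\subset\R^{n-1}$, and $m_j/(aN_\omega)\notin\N$.
\end{itemize}
\end{theorem}

Hence for round cones the expansion converges exactly when $j=1$, while in case (b) with irrational $aN_\omega$ it diverges for every $j$. We do not classify all pairs $(\omega,j)$ with a convergent expansion, and we claim no rate in Theorem~\ref{thm1}(c).

The proofs use polar coordinates, as \cite{KP} does for sectors. The comparison with a radial Coulomb operator comes from \cite{KP,PV}. The route to Theorem~\ref{thm2}, through analytic continuation and factorial remainder bounds, is classical for the anharmonic oscillator \cite{GGS}. For Theorem~\ref{thm3} we combine an identity of the type of Wigner's $2k+1$ rule in perturbation theory with an algebraic version of the Kontorovich--Lebedev transform. The reduction of related spectral problems to difference equations by that transform was developed by Lyalinov, see e.g.\ \cite{L}.

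\section{Preparations for the proofs}

\subsection{Min-max principle}

For a symmetric bilinear form $a$ we abbreviate $a(u):=a(u,u)$. The \emph{index} of $a$ is the supremum of the dimensions of the subspaces on which $a$ is negative definite. By the min-max principle \cite[Sec.~XIII.1]{RS},
\[
\fn_\eps(E):=\#\{j:\Lambda_j(Q_\eps)<E\}
\]
is the index of $q_\eps-E\|\cdot\|^2_{L^2}$, and $\Lambda_j(Q_\eps)$ is a discrete eigenvalue if it is smaller than $\lim_{i\to\infty}\Lambda_i(Q_\eps)$. From now on we write $N:=N_\omega$ and $h:=\eps^2$. The letter $C$ denotes positive constants which may change from line to line. Up to the end of Section~\ref{sec-unif} they depend only on $\omega$.

\subsection{Polar coordinates and forms on $\omega$}

Put $\langle t\rangle:=(1+h|t|^2)^{1/2}$ and $Z_h:=\int_\omega\langle t\rangle^{-n-1}\dd t$, and define on $H^1(\omega)$ the forms
\begin{align*}
\mu_h(f,g)&:=Z_h^{-1}\int_\omega\langle t\rangle^{-n-1}fg\dd t,\\
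\sfd_h(f,g)&:=Z_h^{-1}\int_\omega\langle t\rangle^{1-n}\big(\nabla f\cdot\nabla g+h(t\cdot\nabla f)(t\cdot\nabla g)\big)\dd t,\\
\sfb_h(f,g)&:=Z_h^{-1}\int_{\partial\omega}\langle t\rangle^{-n}\sqrt{1+hp^2}\,fg\dd\tau.
\end{align*}
Their coefficients are holomorphic in $h$ near $0$, uniformly in $t$. We have $\mu_h(1)=1$ and $\sfd_h(\cdot,1)=0$, and the number $N_h:=\sfb_h(1)$ satisfies
\begin{equation}\label{Nh}
N_h^2=N^2\big(1+hS_\omega+O(h^2)\big).
\end{equation}
The map $f\mapsto f-\mu_h(f,1)$ annihilates constants and is bounded in $L^2(\omega)$, uniformly for small complex $h$. The Poincar\'e inequality and the trace inequality $\|f\|^2_{L^2(\partial\omega)}\le C\|f\|_{L^2}\|f\|_{H^1}$, see \cite[Thm.~1.5.1.10]{G}, therefore give for $w=f-\mu_h(f,1)$
\begin{equation}\label{trace}
\|w\|_{L^2}\le C\min\big\{\|f\|_{L^2},\|\nabla f\|_{L^2}\big\},\qquad
\|w\|^2_{L^2(\partial\omega)}\le C\|w\|_{L^2}\|\nabla w\|_{L^2}.
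\end{equation}

We parametrize $\Omega_\eps$ by $x=r\langle t\rangle^{-1}(1,\eps t)$ with $r>0$ and $t\in\omega$. In the chart $t$, the unit sphere has inverse metric $h^{-1}\langle t\rangle^2(I+h\,t\otimes t)$ and volume element $\eps^n\langle t\rangle^{-n-1}\dd t$. The induced measure on $\partial\omega$ is $\eps^{n-1}\langle t\rangle^{-n}\sqrt{1+hp^2}\dd\tau$. We regard $u$ as a function of $r$ with values in $H^1(\omega)$ and drop the common factor $\eps^nZ_h$. With $\rho:=\eps r$ this yields
\begin{equation}\label{polar}
\|u\|^2_{L^2}=\int_0^\infty\mu_h(u)\,r^n\dd r,\qquad
q_\eps(u)=\int_0^\infty\Big[\mu_h(u')+\frac{\sfd_h(u)}{\rho^2}-\frac{\sfb_h(u)}\rho\Big]r^n\dd r.
\end{equation}
We will also use the integrated forms
\begin{gather*}
\fa_h(u,v):=\int_0^\infty\big[\mu_h(u',v')+\mu_h(u,v)\big]r^n\dd r,\\
\fd_h(u,v):=\int_0^\infty\sfd_h(u,v)\,r^{n-2}\dd r,\qquad
\fb_h(u,v):=\int_0^\infty\sfb_h(u,v)\,r^{n-1}\dd r.
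\end{gather*}
For every $\eps$, the space $H^1(\Omega_\eps)$ becomes the same space $\cH$, which we equip with the norm $\|u\|^2:=\fa_0(u)+\fd_0(u)$. Its closed subspace of functions independent of $t$ is denoted by $\cH_0$. Let $\cG$ be the $L^2$-space on $(0,\infty)\times\partial\omega$ with scalar product $\fb_0$. By \cite[Apps.~A and B]{PV}, the functions vanishing for small and for large $r$ are dense in $\cH$, and the trace map $\gamma:\cH\to\cG$ is bounded.

\subsection{The radial model operator}\label{ss-model}

Let $\cL:=r^2(-\partial_r^2-\frac nr\partial_r+1)$, so that
\begin{equation}\label{L}
\cL(e^{-r}r^l)=e^{-r}\big[(2l+n)r^{l+1}-l(l+n-1)r^l\big].
\end{equation}
A function $e^{-r}\sum_{l=0}^dr^l\phi_l$, with scalar or vector coefficients $\phi_l$, is said to have \emph{degree} at most $d$. By \eqref{L}, the operator $r^{-1}\cL$ maps the space of such functions into itself.

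The Laguerre functions $e_i(r):=e^{-r}L^{(n-1)}_{i-1}(2r)$, $i\in\N$, have degree $i-1$, satisfy $\cL e_i=m_ire_i$, and form an orthogonal basis of $L^2(r^{n-1}\dd r)$. Integration by parts gives
\begin{equation}\label{sturm}
\fa_0(e_i,f)=m_i\int_0^\infty e_if\,r^{n-1}\dd r,\qquad f\in\cH_0,
\end{equation}
so they form an orthogonal basis of $\cH_0$ as well. By dilation, for $\kappa,\lambda>0$ the form
\begin{equation}\label{coul}
\int_0^\infty\Big(|f'|^2-\frac\lambda rf^2+\kappa^2f^2\Big)r^n\dd r,\qquad f\in\cH_0,
\end{equation}
is diagonal in the basis $e_i(\kappa r)$, and its $i$th entry has the sign of $m_i\kappa-\lambda$. Hence the operator $A_\lambda$ in $L^2(r^n\dd r)$ given by \eqref{coul} with $\kappa=0$ satisfies $\Lambda_j(A_\lambda)=-\lambda^2/m_j^2$.

The following inverse inequalities are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem-lag}
Let $\alpha\in\{n-2,n\}$, let $\|\cdot\|_\alpha$ be the norm of $L^2(r^\alpha\dd r)$, and let $f=e^{-r}\sum_{l=0}^dr^l\phi_l$ with coefficients in a Hilbert space. Then, with $\phi_{-1}:=0$,
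\[
\|rf\|_\alpha+\|rf'\|_\alpha\le C(d+1)\|f\|_\alpha,\qquad
\|\phi_d\|+\|\phi_{d-1}\|\le\frac{C^{d+1}}{d!}\|f\|_\alpha.
\]
\end{lemma}

\subsection{Scheme of the proofs}

In \eqref{polar}, radial functions interact with functions of zero mean only through the boundary term. Section~\ref{sec-unif} estimates this interaction on the whole cone, without a cut-off, and treats large $j$ by bracketing. Section~\ref{sec-borel} constructs a formal eigenpair and continues the true eigenvalue to a disc tangent to the imaginary $\eps$-axis. Section~\ref{sec-div} shows that slow growth of the $c_k$ would force the solutions of certain explicit differential equations to be entire, which they are not.

\section{Estimates uniform in the index}\label{sec-unif}

\subsection{Lower and upper bounds}

For small $h\ge0$ define $\chi_h\in H^1(\omega)$ by $\mu_h(\chi_h,1)=0$ and
\[
\sfd_h(\chi_h,\psi)=\sfb_h(1,\psi)-N_h\mu_h(1,\psi)\quad\text{for all }\psi\in H^1(\omega).
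\]
This problem is coercive modulo constants. Hence $\chi_h$ is analytic in $h$, and $T_h:=\sfd_h(\chi_h)=T_\omega+O(h)$.

\begin{prop}\label{prop-two}
Put $\kappa:=N_h/(m_j\eps)$. For all sufficiently small $\eps$ and all $j\in\N$,
\[
\big|\Lambda_j(Q_\eps)+\kappa^2+T_h\big|\le C\min\{1,j^2\eps^2\}.
\]
\end{prop}

\begin{proof}
Write $u=f+w$ with $f=\mu_h(u,1)$. Then $\mu_h(u)=f^2+\mu_h(w)$, similarly for $u'$, and
\begin{equation}\label{split}
\sfd_h(u)=\sfd_h(w),\qquad \sfb_h(u)=N_hf^2+2f\,\sfd_h(\chi_h,w)+\sfb_h(w).
\end{equation}
For $\theta\in(0,\frac12]$ the Cauchy--Schwarz inequality for $\sfd_h$ gives
\begin{equation}\label{point}
\frac{\sfd_h(u)}{\rho^2}-\frac{\sfb_h(u)}\rho\ge-\Big(\frac{N_h}\rho+\frac{T_h}{1-\theta}\Big)f^2+\Big\{\frac{\theta\,\sfd_h(w)}{\rho^2}-\frac{\sfb_h(w)}\rho\Big\}.
\end{equation}
By \eqref{trace}, the term in braces is at least $-C_1\theta^{-1}\mu_h(w)$, where $C_1$ depends only on $\omega$. The min-max principle yields
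\[
\Lambda_j(Q_\eps)\ge\min\Big\{-\kappa^2-\frac{T_h}{1-\theta},\,-\frac{C_1}\theta\Big\}.
\]
With $\theta=\frac12$ we obtain $\Lambda_j(Q_\eps)\ge-\kappa^2-C$, while radial test functions give $\Lambda_j(Q_\eps)\le-\kappa^2$. It remains to consider small $j\eps$. Then $\theta=C_1/\kappa^2\le Cj^2\eps^2$ is admissible and gives the required lower bound.

For the upper bound take $u=f(1+\rho\chi_h)$ with $f$ in the span of $e_1(\kappa r),\dots,e_j(\kappa r)$. On this span the form \eqref{coul} with $\lambda=N_h/\eps$ is non-positive. Lemma~\ref{lem-lag} gives
\[
\|(\rho f)'\|_n+\kappa\|\rho f\|_n\le Cj\eps\|f\|_n.
\]
Using \eqref{split} and $\sfb_h(w)\ge0$ we find
\begin{align*}
q_\eps(u)+\kappa^2\|u\|_{L^2}^2&\le-T_h\|f\|_n^2+\mu_h(\chi_h)\big(\|(\rho f)'\|_n^2+\kappa^2\|\rho f\|_n^2\big)\\
&\le(-T_h+Cj^2\eps^2)\|f\|_n^2.
\end{align*}
Since $\|f\|_n^2\le\|u\|^2_{L^2}\le(1+Cj^4\eps^4)\|f\|_n^2$, the claim follows.
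\end{proof}

\begin{lemma}\label{lem-pos}
For all $j\in\N$ and $\eps>0$ one has $R_j(\eps)\ge n^2/m_j^2$.
\end{lemma}

\begin{proof}
At the boundary point $(x_1,\eps x_1t)$ we have $\dd\sigma=(\eps x_1)^{n-1}\sqrt{1+\eps^2p^2}\dd\tau\dd x_1$. On functions of $x_1$ alone, the Rayleigh quotient of $Q_\eps$ is therefore that of $A_\lambda$ with $\lambda=(\eps|\omega|)^{-1}\int_{\partial\omega}\sqrt{1+\eps^2p^2}\dd\tau$. As $\int_{\partial\omega}p\dd\tau=n|\omega|$, Jensen's inequality gives $\lambda^2\ge N^2\eps^{-2}+n^2$.
\end{proof}

\subsection{The counting function}

\begin{lemma}\label{lem-N}
One has $E_*\in(-\infty,-1]$. On $(-\infty,E_*)$ the function $\cN$ is finite, continuous and strictly increasing, with $\cN(-\infty)=0$, and on $(E_*,0)$ it is infinite. The function $\Phi_\omega$ is continuous and positive on $(0,\infty)$ and tends to $-E_*$ at infinity.
\end{lemma}

\begin{proof}
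Inequality \eqref{point} with $h=0$ shows that $U_1(\rho)\ge-N/\rho-C$ and $U_2(\rho)\ge-C$. The test function $1$, which is not an eigenfunction, gives $U_1(\rho)<-N/\rho$. The well-known test function $e^{\rho t_1}$ gives $U_1(\rho)\le-1$, because $\int_{\partial\omega}e^{2\rho t_1}\dd\tau\ge2\rho\int_\omega e^{2\rho t_1}\dd t$ by the divergence theorem. This proves the first assertion.

If $E<E_*$, only a bounded range of $\rho$ contributes to $\cN(E)$. Since $E_k(B_\rho)$ is non-increasing in $\rho$, only finitely many $k$ contribute. The assertions on $(-\infty,E_*)$ follow from the above bounds and dominated convergence. If $E_*<E'<E<0$, there are arbitrarily large $s$ with $U_1(s)\le E'$. By monotonicity, $U_1\le E'/\zeta^2<E$ on $[s,\zeta s]$ for a fixed $\zeta>1$. Hence $\cN(E)=\infty$.

Thus $\cE$ is the inverse of $\cN$ on $(0,\cN(E_*-0))$ and equals $E_*$ for the remaining $x$. It is continuous and tends to $E_*$ at infinity. Finally,
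\[
\cN(-N^2/x^2)>\frac2\pi\int_0^\infty\Big(\frac N\rho-\frac{N^2}{x^2}\Big)_+^{1/2}\dd\rho=x,
\]
and $\cN$ is left-continuous by monotone convergence. Therefore $\cE(x)<-N^2/x^2$.
\end{proof}

\begin{lemma}\label{lem-count}
If $E<E_*$, then $2\eps\,\fn_\eps(E)\to\cN(E)$ as $\eps\to0^+$. If $E_*<E<0$, then $\fn_\eps(E)=\infty$ for all small $\eps$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and a number $\zeta>1$. We apply Dirichlet--Neumann bracketing to $q_\eps-E\|\cdot\|^2_{L^2}$, cutting at $\rho=\eta\zeta^i$ for $i\ge0$.

For $\rho<\eta$ and $\theta=\frac12$ the term in braces in \eqref{point} is non-negative by \eqref{trace}. If $\eta$ and $\eps$ are small, the contribution of this region is therefore at least
\[
\int_0^{\eta/\eps}\Big(|f'|^2-\frac{2N}\rho f^2\Big)r^n\dd r\ge\int_0^{\eta/\eps}\Big(|f'|^2-\frac{3N}{\eps r}f^2+\frac N\eta f^2\Big)r^n\dd r.
\]
Impose the single condition $f(\eta/\eps)=0$ and extend $f$ by zero. By \eqref{coul}, the index of this part is at most $1+C\sqrt\eta/\eps$.

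Now let $I=[\eta\zeta^i,\eta\zeta^{i+1}]$ and pick any $s\in I$. Replace $h$ by $0$ in $\mu_h,\sfd_h,\sfb_h$, and $\rho$ by $s$ in all weights. If $\eps$ is small in terms of $\zeta$ only, each term of the form changes by a factor between $\zeta^{-n-1}$ and $\zeta^{n+1}$. Only the boundary term is negative. Hence, with $\vartheta:=\zeta^{2n+2}$, the contribution of $I$ is bounded from below (upper sign) and from above (lower sign) by positive multiples of
\[
\int_I\Big[\eps^2\mu_0(\partial_\rho u)+\frac{\sfd_0(u)-\vartheta^{\pm1}s\,\sfb_0(u)}{s^2}-E\mu_0(u)\Big]\dd\rho.
\]
Here the variables separate. Put $P_k^\pm(s):=\big(E-\vartheta^{\pm2}U_k(\vartheta^{\pm1}s)\big)_+^{1/2}$. Under Dirichlet or Neumann conditions, the $k$th transversal mode adds $|I|P^\pm_k(s)/(\pi\eps)$ to the index, with an error of at most $1$, and it adds nothing if $P_k^\pm(s)=0$. Note that
\[
\frac2\pi\sum_k\int_0^\infty P_k^\pm(s)\dd s=\cN(\vartheta^{\mp2}E).
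\]

Let $E<E_*$ and take $\zeta$ with $\vartheta^{-2}E<E_*$. Then only finitely many pairs $(i,k)$ contribute. Averaging the bounds over $s\in I$ and summing over $i$, we get
\[
\frac2\pi\sum_k\int_\eta^\infty P_k^-\dd s-O(\eps)\le2\eps\,\fn_\eps(E)\le\cN(\vartheta^{-2}E)+C\sqrt\eta+O(\eps).
\]
The first claim follows by letting $\eps\to0$, then $\eta\to0$, and then $\zeta\to1$.

If $E>E_*$, take $\zeta$ with $\vartheta^2E>E_*$. Then $P_1^-(s)$ stays away from $0$ along a sequence $s\to\infty$. The lengths of the corresponding intervals $I$ tend to infinity, and so do their Dirichlet indices.
\end{proof}

\subsection{End of proof of Theorem \ref{thm1}}

Part (b) and the upper bound in (a) follow from Proposition~\ref{prop-two} and \eqref{Nh}.

For (c) it suffices to consider sequences of pairs $(\eps,j)$ with $\eps\to0$ and $m_j\eps\to x\in[0,\infty]$. Let first $x>0$, and put $\cE(\infty):=E_*$. If $E<\cE(x)$, then $\cN(E)<x$, and Lemma~\ref{lem-count} gives $\fn_\eps(E)<j$ eventually. If $\cE(x)<E<0$ and $E\ne E_*$, the same lemma gives $\fn_\eps(E)\ge j$ eventually. Thus $\Lambda_j(Q_\eps)\to\cE(x)$, that is, $R_j(\eps)\to\Phi_\omega(x)$. Since $m_j\to\infty$, this is the claim. Passing to the limit in (b) now shows that $|\Phi_\omega(x)-T_\omega|\le Cx^2$. Hence $\Phi_\omega$ is continuous at $0$, and the case $x=0$ follows from (b).

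By (c) there is $j_0$ such that $R_j(\eps)\ge\frac12\min\Phi_\omega>0$ for all $j\ge j_0$ and all small $\eps$. Lemma~\ref{lem-pos} covers $j<j_0$, which completes the proof of (a). \qed

\section{The complete expansion and its Borel sum}\label{sec-borel}

From now on $j$ is fixed, $m:=m_j$, and constants may depend on $j$. After the dilation $r\mapsto r/\kappa$, the equation for an eigenfunction of $Q_\eps$ with eigenvalue $E=-\kappa^2$ becomes
\begin{equation}\label{weak}
\fs_h(u,v)=\beta\,\fb_h(u,v)\ \text{ for all }v\in\cH,\qquad \fs_h:=\fa_h+h^{-1}\fd_h,
\end{equation}
where $\beta=1/(\kappa\eps)$, so that $\eps^2E=-\beta^{-2}$. Functions of finite degree with coefficients in $H^1(\omega)$ belong to $\cH$, since $n\ge2$. For them \eqref{weak} is equivalent to
\begin{equation}\label{strong}
\sfd_h(u,\psi)+h\,\mu_h(\cL u,\psi)=h\beta\,\sfb_h(ru,\psi)\quad\text{for all }r>0,\ \psi\in H^1(\omega).
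\end{equation}

\subsection{Formal solution}

\begin{lemma}\label{lem-formal}
Equation \eqref{weak} has a formal solution $u(h)=\sum_{k\ge0}u_kh^k$, $\beta(h)=\sum_{k\ge0}\beta_kh^k$ with real coefficients such that $u_0=e_j$, $\beta_0=m/N$, each $u_k$ has degree at most $j-1+k$, and
\[
\|u_k\|+|\beta_k|\le C^{k+1}k!^2.
\]
If $\omega$ is a ball centered at $0$, the $u_k$ are invariant under rotations of $t$.
\end{lemma}

\begin{proof}
Put $\fc(h):=\fa_h+h^{-1}(\fd_h-\fd_0)-\beta(h)\fb_h=\sum_k\fc_kh^k$. The $\fc_k$ are bounded symmetric forms on $\cH$. Since $\fd_0(u_0,\cdot)=0$, we have to solve
\begin{equation}\label{Ek}
\fd_0(u_{k+1},v)+\sum_{i=0}^k\fc_i(u_{k-i},v)=0,\qquad v\in\cH,\quad k\ge0.
\end{equation}
We call this equation $(k)$. Its restriction to $v\in\cH_0$, the \emph{radial part}, does not involve $u_{k+1}$. The radial part of $(0)$ holds by \eqref{sturm}.

Let $k\ge1$, and suppose that $u_i,\beta_i$ are known for $i<k$ and that the radial part of $(k-1)$ holds. We seek $u_k=f_k+w_k$ with $\mu_0(w_k,1)=0$ and with $f_k\in\cH_0$ orthogonal to $e_j$. By \eqref{strong} and \eqref{L}, equation $(k-1)$ reads
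\[
\sfd_0(w_k,\psi)=e^{-r}\sum_{l=0}^{j-1+k}r^l\ell_l(\psi)
\]
with known bounded functionals $\ell_l$ on $H^1(\omega)$ which vanish on constants. These Neumann problems determine $w_k$. The radial part of $(k)$ then takes the form
\[
(r^{-1}\cL-m)f_k-\beta_kNe_j=F_k
\]
with a known $F_k$ in the span of $e_1,\dots,e_{j+k}$. As $r^{-1}\cL e_i=m_ie_i$, it determines $f_k$ and $\beta_k$. Every step has a unique solution, so rotational symmetry is preserved.

We turn to the bounds. Lemma~\ref{lem-lag} with $\alpha=n-2$ and the Poincar\'e inequality give
\begin{equation}\label{inv}
\|w_k\|^2\le Ck^2\fd_0(w_k)=Ck^2\fd_0(u_k).
\end{equation}
Testing $(k-1)$ with $w_k$, we deduce that $\|w_k\|\le Ck^2\sum_{i=0}^{k-1}\|\fc_i\|\,\|u_{k-1-i}\|$. On $\cH_0$ the form $\fc_0$ is diagonal, with $\fc_0(e_i)=(1-m/m_i)\|e_i\|^2$. Hence the radial part of $(k)$ yields
\begin{equation}\label{uk}
\|u_k\|\le C\|w_k\|+C\sum_{i=1}^k\|\fc_i\|\,\|u_{k-i}\|,
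\end{equation}
and, with $v=e_j$,
\[
|\beta_k|\le C\|w_k\|+C\sum_{i=1}^{k-1}\|\fc_i\|\,\|u_{k-i}\|+C\|\fc_k+\beta_k\fb_0\|.
\]
Since the forms are holomorphic in $h$ and $\beta_0\neq0$, there is $C_2$ such that
\begin{equation}\label{ck}
\|\fc_k+\beta_k\fb_0\|\le\sum_{i=0}^{k-1}C_2^{k-i}|\beta_i|.
\end{equation}
Altogether, the numbers $y_k:=\|u_k\|+\|\fc_k\|+|\beta_k|$ satisfy, with a constant $C_3$,
\[
y_k\le C_3\Big(k^2\sum_{i=0}^{k-1}y_iy_{k-1-i}+\sum_{i=1}^{k-1}y_iy_{k-i}+\sum_{i=0}^{k-1}C_2^{k-i}y_i\Big).
\]
Let $\eta:=\min\{1,1/(2C_3)\}$, $y:=\max\{1,y_0\}$ and $\Theta\ge2C_2$. Assume that $y_i\le\eta\,\Theta^ii!^2$ for $1\le i<k$. Using $\sum_{i=1}^{k-1}\binom ki^{-2}\le1$ we obtain
\[
y_k\le C_3\big(3y^2/\Theta+\eta^2+2yC_2/\Theta\big)\Theta^kk!^2.
\]
For $\Theta$ large, independently of $k$, this is at most $\eta\,\Theta^kk!^2$, and the induction closes.
\end{proof}

\subsection{Complex values of $\eps$}

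We complexify the spaces and extend the forms bilinearly. For $L\ge1$ consider the disc $D_L:=\{\eps\in\C\setminus\{0\}:\re(1/\eps)>L\}$. If $\eps=|\eps|e^{i\varphi}\in D_L$, then $\cos\varphi>L|\eps|$ and $|\im h|\le2|h|\cos\varphi$. The coefficients of $\mu_h$ and $\sfd_h$ are real for real $h$, so their imaginary parts are $O(|h|\cos\varphi)$. Moreover, $e^{i\varphi}\fs_h=e^{i\varphi}\fa_h+|h|^{-1}e^{-i\varphi}\fd_h$. For large $L$ it follows that
\begin{equation}\label{coer}
\re\big[e^{i\varphi}\fs_h(v,\bar v)\big]\ge\frac{\cos\varphi}2\,|v|_\eps^2,\qquad
|v|_\eps^2:=\fa_0(v,\bar v)+|h|^{-1}\fd_0(v,\bar v)\ge\|v\|^2.
\end{equation}
By the Lax--Milgram lemma, for each $g\in\cG$ there is a unique $u\in\cH$ with $\fs_h(u,\cdot)=\fb_h(g,\cdot)$. We set $\cK_\eps g:=\gamma u$. The bounded operators $\cK_\eps$ in $\cG$ depend holomorphically on $\eps\in D_L$.

Similarly, set $\cK^0_hg:=\gamma f$, where $f\in\cH_0$ solves $\fa_0(f,\cdot)=\fb_h(g,\cdot)$ on $\cH_0$. Then $\cK^0_h=\cK_0^0+O(h)$. By \eqref{sturm}, the operator $\cK_0^0$ is compact and self-adjoint, and its non-zero eigenvalues are the simple eigenvalues $N/m_i$, with eigenvectors $\gamma e_i$.

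\begin{lemma}\label{lem-K}
For large $L$ and $\eps\in D_L$ one has $\|\cK_\eps-\cK_0^0\|\le C/L$, with $C$ independent of $L$.
\end{lemma}

\begin{proof}
Let $g,u,f$ be as above, $w:=u-f$, and $\Pi v:=\mu_h(v,1)\in\cH_0$. Since $\fs_h(f,v)=\fa_0(f,\Pi v)=\fb_h(g,\Pi v)$, we have
\[
\fs_h(w,v)=\fb_h(g,v-\Pi v),\qquad v\in\cH.
\]
Taking $v\in\cH_0$ gives $\Pi w=0$. By \eqref{trace}, every $v\in\cH$ satisfies
\[
\|\gamma(v-\Pi v)\|_\cG^2\le C\int_0^\infty\|v\|_{L^2(\omega)}\|\nabla_tv\|_{L^2(\omega)}\,r^{n-1}\dd r\le C|\eps|\,|v|_\eps^2.
\]
The choice $v=\bar w$ and \eqref{coer} give $\cos\varphi\,|w|_\eps\le C|\eps|^{1/2}\|g\|_\cG$. Applying the last display to $w$, we conclude that
\[
\|\gamma w\|_\cG\le\frac{C|\eps|}{\cos\varphi}\|g\|_\cG\le\frac CL\|g\|_\cG.
\]
Thus $\|\cK_\eps-\cK_h^0\|\le C/L$, and $|h|\le L^{-2}$ gives the claim.
\end{proof}

Choose a small circle around $N/m$ which separates this point from $0$ and from the other $N/m_i$, and fix a large $L$. By Lemma~\ref{lem-K}, for $\eps\in D_L$ the Riesz projector $\cP_\eps$ of $\cK_\eps$ for this circle is within $\frac12$ of the orthogonal projector onto $\gamma e_j$. So $\cK_\eps$ has exactly one eigenvalue $\lambda(\eps)$ inside the circle, and it is simple, bounded and holomorphic in $D_L$. For small $\eps>0$, the number $\eps\sqrt{-E_j(Q_\eps)}$ is an eigenvalue of $\cK_\eps$ by \eqref{weak}, and it tends to $N/m$ by Theorem~\ref{thm1}. Therefore
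\begin{equation}\label{ident}
F(\eps):=-\lambda(\eps)^2=\eps^2E_j(Q_\eps)\quad\text{for small }\eps>0.
\end{equation}

\subsection{End of proof of Theorem \ref{thm2}}

Define $c_k$ by $-\beta(h)^{-2}=\sum_kc_kh^k$. For $M\in\N$ let $u^M$ and $\beta^M$ be the partial sums of $u(h)$ and $\beta(h)$ over $k\le M$, and put $h_M:=\delta/M^2$ with a small $\delta>0$ independent of $M$. As $k!\le M^{k-1}$ for $1\le k\le M$, Lemma~\ref{lem-formal} gives
\[
\|u^M-u_0\|+|\beta^M-\beta_0|\le C|h|\quad\text{for }|h|\le h_M.
\]
Here and below $C$ is independent of $M$. Since $\fd_h(u_0,\cdot)=0$, the functional $\mathfrak r:=(\fs_h-\beta^M\fb_h)(u^M,\cdot)$ on $\cH$ is holomorphic and bounded by $C$ for $|h|\le h_M$. By \eqref{Ek} it vanishes to order $M$ at $h=0$, so the Schwarz lemma gives $\|\mathfrak r\|\le C(|h|/h_M)^M$. For $\eps\in D_L$ with $|h|\le h_M$ we infer from \eqref{coer} that
\[
\big\|(1-\beta^M\cK_\eps)\gamma u^M\big\|_\cG\le\frac{C\|\mathfrak r\|}{\cos\varphi}\le\frac C{|\eps|}\Big(\frac{|h|}{h_M}\Big)^M.
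\]
Apply $\cP_\eps$. For small $\delta$ both $\|\cP_\eps\gamma u^M\|_\cG$ and $|\beta^M|$ are bounded away from $0$. Hence a bound of the same form holds for $|1-\beta^M\lambda(\eps)|$, and then for $|F(\eps)+(\beta^M)^{-2}|$.

The function $-(\beta^M)^{-2}$ is holomorphic and bounded by $C$ for $|h|\le h_M$. Its $k$th Taylor coefficient is at most $Ch_M^{-k}$ in modulus, and it equals $c_k$ for $k\le M$. Consequently,
\[
\Big|F(\eps)-\sum_{k=0}^{M-2}c_kh^k\Big|\le CM2^Mh_M^{-M}|h|^{M-1}
\]
for $\eps\in D_L$ with $|h|\le h_M/2$. For the other $\eps\in D_L$ the same inequality follows by estimating the terms on the left separately. By Stirling's formula we arrive at
\begin{equation}\label{complex}
\Big|F(\eps)-\sum_{k=0}^{M-1}c_k\eps^{2k}\Big|\le C^{M+1}(2M)!\,|\eps|^{2M}\quad\text{for all }\eps\in D_L,\ M\ge0.
\end{equation}
Together with \eqref{ident} this proves \eqref{gevrey}. The values of $c_0,c_1$ and the sign of $c_1$ are read off from Theorem~\ref{thm1}.

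The Nevanlinna--Sokal theorem \cite{S} states the following. Let $F$ be holomorphic in $D_L$, and suppose that $|F(\eps)-\sum_{k<M}a_k\eps^k|\le C^{M+1}M!\,|\eps|^M$ for all $\eps\in D_L$ and $M\ge0$. Then $\mathcal B(s)=\sum_ka_ks^k/k!$ converges near $0$ and continues analytically to a neighborhood of $[0,\infty)$, it is $O(e^{Ls})$ on this half-line, and $F(\eps)=\eps^{-1}\int_0^\infty e^{-s/\eps}\mathcal B(s)\dd s$ in $D_L$. Estimate \eqref{complex} is the hypothesis for even orders. Each odd order follows from the next even one, as the odd coefficients vanish. \qed

\section{Divergence of the expansion}\label{sec-div}

\subsection{From the eigenvalue to the eigenfunction}

For $\sigma\in\{1,2\}$ let $\cS_\sigma$ be the class of formal power series whose coefficients $x_k$, taken in a Banach space, satisfy $\|x_k\|\le C_\delta\delta^kk!^\sigma$ for every $\delta>0$. A holomorphic function of finitely many scalar series from $\cS_\sigma$ belongs to $\cS_\sigma$ again, see Lemma~\ref{lem-comp}. The conclusion of Theorem~\ref{thm3} means that $\sum c_kh^k\notin\cS_2$.

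Write $u_k=e^{-r}\sum_lr^l\phi_{k,l}$, with $\phi_{k,l}\in H^1(\omega)$ and $\phi_{k,-1}:=0$.

\begin{lemma}\label{lem-wigner}
If $\sum c_kh^k\in\cS_2$, then the $H^1(\omega)$-valued series $\sum_k\phi_{k,j-1+k}\,y^k$ and $\sum_k\phi_{k,j-2+k}\,y^k$ belong to $\cS_1$.
\end{lemma}

\begin{proof}
The assumption implies $\beta(h)\in\cS_2$, and then $\fc(h)\in\cS_2$ by \eqref{ck}. Let $\tilde h$ be a second formal variable. By \eqref{Ek} and symmetry,
\[
\fd_0\big(u(h),u(\tilde h)\big)=-h\,\fc(h)\big(u(h),u(\tilde h)\big)=-\tilde h\,\fc(\tilde h)\big(u(h),u(\tilde h)\big).
\]
It follows that
\[
\fd_0\big(u(h),u(\tilde h)\big)=h\tilde h\,\frac{\fc(h)-\fc(\tilde h)}{h-\tilde h}\big(u(h),u(\tilde h)\big),
\]
and the coefficient of $h^k\tilde h^k$ gives
\[
\fd_0(u_k)=\sum_{a,b=1}^k\fc_{a+b-1}(u_{k-a},u_{k-b}).
\]
Fix $\delta>0$. Since $(a+b)!\le2^{a+b}a!\,b!$, we have $\|\fc_{a+b-1}\|\le C_\delta\delta^{a+b}a!^2b!^2$. Now \eqref{inv} and \eqref{uk} yield
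\[
\|u_k\|\le C_\delta\,k\sum_{a=1}^k\delta^aa!^2\|u_{k-a}\|.
\]
Note that the factor is $k$, in place of the $k^2$ in the proof of Lemma~\ref{lem-formal}. The numbers $x_k:=\|u_k\|/((2\delta)^kk!^2)$ satisfy
\[
x_k\le C_\delta\,k\sum_{a=1}^k2^{-a}\binom ka^{-2}x_{k-a}\le C_\delta\big(k^{-1}+k2^{-k}\big)\max_{i<k}x_i,
\]
so they are bounded. Thus $u(h)\in\cS_2$. It remains to apply the second estimate of Lemma~\ref{lem-lag} to $u_k$ with $\alpha=n$ and to $\nabla_tu_k$ with $\alpha=n-2$.
\end{proof}

\subsection{Round cones: proof of Theorem \ref{thm3}(a)}

Rescaling $\eps$, we may assume that $\omega$ is the unit ball, so that $\beta_0=m/n$. For the moment let $j\ge1$ be any index for which $\sum c_kh^k\in\cS_2$.

Put $[\xi]_d:=\prod_{i=1}^d(\xi+i-\frac{d+1}2)$ and $\pi_l:=\prod_{i=0}^{l-1}(n+2i)$, and define a linear map $\cT$ from functions of finite degree to polynomials by
\[
\cT(e^{-r}r^l):=(-1)^l\,[\xi]_{2l+n-2}/\pi_l.
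\]
One has $[\xi]_{d+2}=(\xi^2-\frac{(d+1)^2}4)[\xi]_d$ and $[\xi+1]_{d+2}-[\xi-1]_{d+2}=2(d+2)\xi[\xi]_d$. With \eqref{L} these identities give
\begin{equation}\label{KL}
\cT\cL v=\Big(\frac{(n-1)^2}4-\xi^2\Big)\cT v,\qquad
\cT(rv)(\xi+1)-\cT(rv)(\xi-1)=-2\xi\,\cT v(\xi).
\end{equation}
Apply $\cT$ to $u(h)$ term by term and set
\[
V:=\eps^{m-2}(\cT u)(z/\eps),\qquad H:=\eps^m\,\cT(ru)(z/\eps).
\]
With $d=2l+n$, the contribution of $\phi_{k,l}$ to $H$ is the following polynomial in $z$ and $h$:
\[
\frac{(-1)^{l+1}\phi_{k,l}}{\pi_{l+1}}\,h^{j-1+k-l}\Big(z^d-\frac{d^3-d}{24}\,hz^{d-2}+O(h^2)\Big).
\]
The contribution to $V$ is similar. So $V$ and $H=H_0+hH_1+\dots$ are formal power series in $h$ and $z$. The series $H_0$ starts with a non-zero constant multiple of $z^m$. Only $l=j-1+k$ and $l=j-2+k$ contribute to $H_0$ and $H_1$. Since $\pi_{l+1}\ge l!$, Lemma~\ref{lem-wigner} shows that $H_0$ and $H_1$ are \emph{entire} functions of $z$. By \eqref{strong} and \eqref{KL},
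\begin{gather}
\sfd_h(V,\psi)+\Big(\frac{(n-1)^2}4h-z^2\Big)\mu_h(V,\psi)=\beta(h)\,\sfb_h(H,\psi),\label{V}\\
\partial_zH+\frac h6\,\partial_z^3H=-zV+O(h^2).\label{H}
\end{gather}

By rotational symmetry, the trace of $H$ on $\partial\omega$ is a scalar series $Y=Y_0+hY_1+\dots$, and the right-hand side of \eqref{V} is $\beta Y\sfb_h(1,\psi)$. The Neumann resolvent $(B_0-z^2)^{-1}:H^1(\omega)'\to H^1(\omega)$ is meromorphic in $z\in\C$. Hence \eqref{V} can be solved uniquely, order by order in $h$, in formal Laurent series in $z$, and
\[
-zV|_{\partial\omega}=\beta\,(W_0+hW_1+\dots)\,Y.
\]
Here the $W_i$ are the Laurent series at $0$ of functions which are meromorphic on $\C$ and \emph{independent of $j$}. Solving $-\Delta G=z^2G$ with $\partial_\nu G=1$ gives
\[
W_0=-zG|_{\partial\omega}=\frac{J_{n/2-1}(z)}{J_{n/2}(z)}=\frac{\mathrm d}{\mathrm dz}\log\big(z^{n/2}J_{n/2}(z)\big).
\]
The first two orders of \eqref{H} now read
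\[
Y_0'=\beta_0W_0Y_0,\qquad \Big(\frac{Y_1}{Y_0}\Big)'+\frac{Y_0'''}{6Y_0}=\beta_1W_0+\beta_0W_1.
\]
As $Y_0$ and $Y_1$ are entire, these are identities between meromorphic functions on $\C$. The first one gives $Y_0'''/Y_0=\beta_0^3W_0^3+\frac32\beta_0^2(W_0^2)'+\beta_0W_0''$. Derivatives have no residues, so at every point of $\C$
\[
\frac{\beta_0^2}6\Res W_0^3=\frac{\beta_1}{\beta_0}\Res W_0+\Res W_1.
\]

By \eqref{ball} this applies to $j=1$, with $\beta_0=1$ and $\beta_1=-\frac12$. Suppose that it also applies to some $j\ge2$, for which $\beta_0>1$. Subtracting the two relations, we get
\[
\frac{\beta_0^2-1}6\Res W_0^3=\Big(\frac{\beta_1}{\beta_0}+\frac12\Big)\Res W_0.
\]
Thus the ratio $\Res W_0^3/\Res W_0$ is the same at all poles of $W_0$.

At the origin, $W_0=\frac nz-\frac z{n+2}+O(z^3)$, and the ratio equals $-\frac{3n}{n+2}<-1$. At a positive zero $z_1$ of $J_{n/2}$, write $W_0=(z-z_1)^{-1}+a+b(z-z_1)+\dots$. Bessel's equation gives $W_0'+W_0^2-\frac{n-1}zW_0+1=0$, whence $2a=(n-1)/z_1$ and $3b=a^2-(n-1)/z_1^2-1$. The ratio at $z_1$ is therefore
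\[
3a^2+3b=\frac{(n-1)(n-2)}{z_1^2}-1\ge-1.
\]
This contradiction proves the claim. \qed

\medskip
For $n=1$ both ratios equal $-1$, in agreement with the solvability of the planar problem.

\subsection{Cylindrical cross-sections: proof of Theorem \ref{thm3}(b)}

For a bounded Lipschitz domain $\varpi$ of any dimension, consider a formal series $F_\varpi=\sum_k\phi_ky^k$ with $\phi_k\in H^1(\varpi)$ and $\phi_0=1$ such that
\begin{equation}\label{top}
\int_\varpi\nabla F_\varpi\cdot\nabla\psi+y\,(2y\partial_y+\beta_0N_\varpi)\int_\varpi F_\varpi\psi=\beta_0\,y\int_{\partial\varpi}F_\varpi\psi,\qquad\psi\in H^1(\varpi).
\end{equation}
There is exactly one such series. Indeed, the coefficient of $y^{k+1}$ is a Neumann problem for $\phi_{k+1}$. Its solvability condition holds for $k=0$ and fixes the additive constant in $\phi_k$ for $k\ge1$. Comparing the coefficients of $h^{k+1}e^{-r}r^{j+k}$ in \eqref{strong}, we see that $F_\omega$ is a constant multiple of $\sum_k\phi_{k,j-1+k}\,y^k$.

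Assume that $\sum c_kh^k\in\cS_2$. Then $F_\omega\in\cS_1$ by Lemma~\ref{lem-wigner}. Put $I:=(-a,a)$ and $s:=\beta_0N_I=m/(aN)$. We have to show that $s\in\N$.

Since $N_\omega=N_I+N_{\omega'}$, uniqueness gives $F_\omega=F_IF_{\omega'}$, and $F_I$ is even in $t_1$. Let $X(y)$ be the mean value of $F_I$ over $I$, and let $X_a(y)$ be its value at $t_1=a$. Then $X_a/X$ is the quotient of the mean values of $F_\omega$ over $\{a\}\times\omega'$ and over $\omega$, so it lies in $\cS_1$. Equation \eqref{top} on $I$ with $\psi=1$ reads
\[
2y\,\partial_y\log X=s\,(X_a/X-1).
\]
Hence $\log X$, $X$ and $X_a$ all lie in $\cS_1$.

With the coefficients $\phi_k$ of $F_I$ we form the series
\[
H:=\sum_{k\ge0}\frac{(-1)^k\phi_k\,z^{s+2k}}{s(s+2)\cdots(s+2k)},\qquad V:=-z^{-1}\partial_zH,\qquad Y:=H|_{t_1=a}.
\]
As $X_a\in\cS_1$, the function $z^{-s}Y$ is entire. By \eqref{top} we have $-\partial_{t_1}^2V=z^2V$ in $I$ and $\partial_\nu V=\beta_0Y$ at $\pm a$. Therefore $Y'=\beta_0\cot(az)\,Y$, so near $0$ the function $z^{-s}Y$ is a non-zero multiple of $(\sin(az)/z)^s$. This extends holomorphically across $z=\pi/a$ only if $s\in\N$. \qed

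\appendix

\section{Laguerre functions and formal series}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-lag}]
Let $\ell_i$, $i\ge0$, be the functions $e^{-r}L_i^{(\alpha)}(2r)$ normalized in $L^2(r^\alpha\dd r)$. They are orthonormal and satisfy
\[
2r\ell_i=(2i+\alpha+1)\ell_i-\sqrt{(i+1)(i+\alpha+1)}\,\ell_{i+1}-\sqrt{i(i+\alpha)}\,\ell_{i-1}.
\]
The operator $r\partial_r+\frac{\alpha+1}2$ is skew-symmetric and raises the degree by one, with the same leading term as multiplication by $-r$. So it is also tridiagonal, with entries $O(i+1)$. This proves the first estimate.

The leading coefficient of $\ell_d$ has modulus $2^{d+(\alpha+1)/2}(d!\,(d+\alpha)!)^{-1/2}$, which gives the bound for $\phi_d$. Since $\|e^{-r}r^d\|_\alpha\le C^{d+1}d!$, the function $f-e^{-r}r^d\phi_d$ has norm at most $C^{d+1}\|f\|_\alpha$. Applying the bound for the leading coefficient to this function gives the estimate for $\phi_{d-1}$.
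\end{proof}

\begin{lemma}\label{lem-comp}
Let $x=\sum_kx_ky^k\in\cS_\sigma$ have coefficients in $\C^q$, and let $G$ be holomorphic near $x_0$. Then $G(x)\in\cS_\sigma$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $|y|\le(2\delta M^\sigma)^{-1}$, the inequality $k!\le M^{k-1}$ gives $|\sum_{k=1}^Mx_ky^k|\le C_\delta M^{-\sigma}$. For large $M$, the function $G(\sum_{k=0}^Mx_ky^k)$ is therefore holomorphic and uniformly bounded on this disc. Its $M$th Taylor coefficient is that of $G(x)$, and by Cauchy's estimate it is $O((2\delta M^\sigma)^M)$. Since $M^M\le e^MM!$ and $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BPP} V.~Bruneau, K.~Pankrashkin, N.~Popoff: \emph{Eigenvalue counting function for Robin Laplacians on conical domains.} J. Geom. Anal. 28 (2018) 123--151.

\bibitem{BP} V.~Bruneau, N.~Popoff: \emph{On the negative spectrum of the Robin Laplacian in corner domains.} Anal. PDE 9 (2016) 1259--1283.

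\bibitem{DP} C.~Dietze, K.~Pankrashkin: \emph{Peculiar behavior of the principal Laplacian eigenvalue for large negative Robin parameters.} arXiv:2412.04061.

\bibitem{GGS} S.~Graffi, V.~Grecchi, B.~Simon: \emph{Borel summability: application to the anharmonic oscillator.} Phys. Lett. B 32 (1970) 631--634.

\bibitem{G} P.~Grisvard: \emph{Elliptic problems in nonsmooth domains.} Pitman, 1985.

\bibitem{KP} M.~Khalile, K.~Pankrashkin: \emph{Eigenvalues of Robin Laplacians in infinite sectors.} Math. Nachr. 291 (2018) 928--965.

\bibitem{KMZ} A.~I.~Komech, A.~E.~Merzon, P.~N.~Zhevandrov: \emph{On the completeness of Ursell's trapping modes.} Russ. J. Math. Phys. 4 (1996).

\bibitem{LP} M.~Levitin, L.~Parnovski: \emph{On the principal eigenvalue of a Robin problem with a large parameter.} Math. Nachr. 281 (2008) 272--281.

\bibitem{L} M.~A.~Lyalinov: \emph{Eigenfunctions of negative spectrum for the Schr\"odinger operator in a halfplane having singular potential on a ray and with Neumann boundary condition.} Zap. Nauchn. Sem. POMI 493 (2020) 232--258.

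\bibitem{P16} K.~Pankrashkin: \emph{On the discrete spectrum of Robin Laplacians in conical domains.} Math. Model. Nat. Phenom. 11 (2016) 100--110.

\bibitem{P26} K.~Pankrashkin: \emph{Non-resonant angles in a Robin eigenvalue problem.} arXiv:2610.13601.

\bibitem{PSV} K.~Pankrashkin, F.~Sk, M.~Vogel: \emph{Laplacian eigenvalues for large negative Robin parameters on domains with outward peaks.} NoDEA Nonlinear Differential Equations Appl. 32 (2025), arXiv:2504.04996.

\bibitem{PV} K.~Pankrashkin, M.~Vogel: \emph{Asymptotics of Robin eigenvalues on sharp infinite cones.} J. Spectr. Theory 13 (2023) 201--241, arXiv:2203.11093.

\bibitem{RS} M.~Reed, B.~Simon: \emph{Methods of modern mathematical physics IV. Analysis of operators.} Academic Press, 1978.

\bibitem{S} A.~D.~Sokal: \emph{An improvement of Watson's theorem on Borel summability.} J. Math. Phys. 21 (1980) 261--263.

\bibitem{U} F.~Ursell: \emph{Edge waves on a sloping beach.} Proc. Roy. Soc. London Ser. A 214 (1952) 79--97.

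\bibitem{V} M.~Vogel: \emph{Asymptotics of Robin eigenvalues for non-isotropic peaks.} arXiv:2308.02455.

\end{thebibliography}

\end{document}
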